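\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\leg}[2]{\left(\tfrac{#1}{#2}\right)}

\begin{document}

\title{Non-holomorphic Ramanujan Congruences\\ for Mock Theta Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beckwith, Raum and Richter classified the congruences for Hurwitz class numbers which are supported on non-holomorphic generating series, and raised the corresponding problem for mock theta functions. We prove that every congruence for a mock theta function is inherited by its normalized shadow. It follows that Ramanujan's $f(q)$ and $\omega(q)$ have no non-holomorphic congruence modulo any odd prime. We also determine exactly the prime powers modulo which a given mock theta function is congruent to a modular form.
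\end{abstract}

\section{Introduction and Statement of Results}

Ramanujan's congruences for the partition function, such as $p(5n+4)\equiv0\pmod 5$, are statements about a modular form. In his last letter to Hardy he introduced the {\it mock theta functions}. Two of the best known examples are (throughout $q:=e^{2\pi i\tau}$)
\begin{align*}
f(q)&=\sum_{n\ge0}a_f(n)q^n:=\sum_{n\ge0}\frac{q^{n^2}}{(1+q)^2\cdots(1+q^n)^2},\\
\omega(q)&=\sum_{n\ge0}a_\omega(n)q^n:=\sum_{n\ge0}\frac{q^{2n(n+1)}}{(1-q)^2(1-q^3)^2\cdots(1-q^{2n+1})^2}.
\end{align*}
These series are not modular, but they too satisfy congruences on arithmetic progressions. For instance, Waldherr \cite{Wa} proved that
\[
a_\omega(40n+27)\equiv a_\omega(40n+35)\equiv0\pmod5 .
\]

The usual explanation starts from Zwegers' discovery \cite{Zw} that a mock theta function becomes modular once a non-holomorphic series is added to it. The added series is supported on a sparse set of exponents. If a progression avoids this set, then the restriction of the mock theta function to that progression is a weakly holomorphic modular form. Bringmann and Ono \cite{BO} and Garthwaite and Penniston \cite{GP} produced infinite families of congruences in this way. Such progressions, and congruences on them, are called {\it holomorphic}. All others are called {\it non-holomorphic}.

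In 2020, Beckwith, Raum and Richter \cite{BRR1} drew attention to non-holomorphic congruences for the Hurwitz class numbers, such as
\[
H(5^3n+5^2)\equiv0\pmod5 .
\]
They went on to classify the regular ones modulo odd primes \cite{BRR2,BRR3}. In the remarks after Theorem B of \cite{BRR3} they observe that no such classification is available for mock theta functions, and that no example is known for $f(q)$ or $\omega(q)$.

\begin{question}
Do $f(q)$ and $\omega(q)$ have non-holomorphic congruences? What governs such congruences for a general mock theta function?
\end{question}

There are partial results. Ahlgren and Kim \cite{AK} ruled out congruences for $f(q)$ and $\omega(q)$ modulo $3$. Andersen \cite{An} showed that a congruence $a_f(An+B)\equiv0\pmod\ell$, with $\ell\ge5$ prime, forces $\ell\mid A$ and $\leg{1-24B}{\ell}\ne1$, and he proved an analogue for $\omega(q)$. This leaves the non-holomorphic progressions with $\ell\mid 24B-1$ undecided. Congruences with $A=\ell$ are the subject of the recent preprint \cite{Simple}.

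To state our answer we must normalize the non-holomorphic part. Let $\kappa\in\{\frac12,\frac32\}$, put $t:=\operatorname{Im}\tau$, and set
\[
\beta_\kappa(u):=\frac{\Gamma(1-\kappa,u)}{2\,\Gamma(1-\kappa)} .
\]
A {\it mock theta function} of weight $\kappa$ is the holomorphic part $F=\sum c_F(n)q^n$ of a harmonic Maass form
\begin{equation}\label{eq:exp}
\widehat F(\tau)=\sum_{n\gg-\infty}c_F(n)q^n+b_0t^{1-\kappa}+\sum_{m>0}b_F(m)\beta_\kappa(4\pi mt)q^{-m}
\end{equation}
of weight $\kappa$ on some $\Gamma_1(N)$ whose shadow is a linear combination of unary theta series. Poles at the cusps are allowed. We call
\[
F^\flat:=\sum_{m>0}b_F(m)q^m
\]
the {\it normalized shadow} of $F$. Up to a constant factor and complex conjugation, it is the Eichler integral of the usual shadow. For example, the nonzero $b_F(m)$ equal $\pm4$ for $q^{-1}f(q^{24})$, and $\pm2$ for $q^2\omega(q^3)$. (See Appendix \ref{app}.)

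Fix a prime $\ell$, and extend $\ord_\ell$ to a valuation $v$ on $\C$ by choosing a field isomorphism $\C\simeq\C_\ell$. For a $q$-series $G$ let $v(G)$ be the infimum of the valuations of its coefficients.

\begin{theorem}\label{thm:main}
Let $F$ be a mock theta function. For all positive integers $m$, $A$ and $n_1$, we have
\[
v(b_F(m))\ \ge\ \inf\{v(c_F(n))\;:\;n\equiv-m\!\!\pmod A,\ n>n_1\}.
\]
\end{theorem}

Thus a congruence for $F$ on a progression forces the same congruence for $F^\flat$ on the opposite progression. There is no restriction on the prime, the modulus, the level or the poles. The next theorem shows that the normalized shadow is the only obstruction to being modular modulo a power of $\ell$.

\begin{theorem}\label{thm:exact}
If $F$ is a mock theta function, then
\[
\max_G\ v(F-G)=v(F^\flat),
\]
where $G$ runs over the weakly holomorphic modular forms of all levels and all weights in $\frac12+\Z$. The maximum is attained by a form of the same weight as $F$.
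\end{theorem}

For Ramanujan's functions, the first part of the question has the following answer.

\begin{corollary}\label{cor:ram}
Let $A\ge1$ and $B\ge0$.
\begin{enumerate}
\item[(1)] If $1-24B$ is a square modulo $24A$, then no prime divides $a_f(An+B)$ for all large $n$.
\item[(2)] If $-3B-2$ is a square modulo $3A$, then no integer $L>2$ divides $a_\omega(An+B)$ for all large $n$.
\end{enumerate}
\end{corollary}

The hypotheses say precisely that the progression is non-holomorphic. The value $L=2$ does occur in (2), since $a_\omega(8n+7)$ is always even.

In weight $\frac32$ non-holomorphic congruences do exist. Andrews' smallest parts function satisfies $\spt(5n+4)\equiv0\pmod5$ \cite{And}. Extending a theorem of Ono \cite{On}, Ahlgren, Bringmann and Lovejoy \cite{ABL} proved for primes $\ell\ge5$ and $k\ge1$ that
\begin{equation}\label{eq:ABL}
\spt\left(\frac{\ell^{2k}n+1}{24}\right)\equiv0\pmod{\ell^k}\qquad\text{if }\leg{-n}{\ell}=1 .
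\end{equation}

\begin{corollary}\label{cor:spt}
Suppose that $y>0$ and $y^2\equiv1-24B\pmod{24A}$. Let $\ell^k$ be the largest power of $\ell$ that divides $\spt(An+B)$ for all large $n$. Then $\ell^k\mid y$. Moreover:
\begin{enumerate}
\item[(1)] If $\ell\le3$ or $\ell\nmid A$, then $k=0$.
\item[(2)] If $\ell\ge5$ and $\ord_\ell(24B-1)<\ord_\ell(A)$, then $k=\frac12\ord_\ell(24B-1)$.
\end{enumerate}
\end{corollary}

The inequality in (2) is the regularity condition of \cite{BRR3} at $\ell$. So every regular non-holomorphic congruence for $\spt(n)$ is a consequence of \eqref{eq:ABL}.

\medskip
\noindent{\it Three remarks.}

\smallskip
\noindent1) For the Hurwitz class numbers, Theorem \ref{thm:main} says that a congruence $H(An+B)\equiv0\pmod{\ell^k}$ forces $\ell^k\mid y$ whenever $y^2\equiv-B\pmod A$. For odd $\ell$ and $k=1$ this recovers the theorem of \cite{BRR1,BRR3} that $\ell$ divides $A$ and $B$.

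\smallskip
\noindent2) Letting $\ell$ and $v$ vary, we find that if the $c_F(n)$ are algebraic integers for all large $n$, then so are all the $b_F(m)$. Li and Schwagenscheidt \cite{LS} constructed mock theta functions with given shadow and bounded denominators. Theorem \ref{thm:exact} gives the smallest possible denominator at each prime when the level is allowed to vary.

\smallskip
\noindent3) We do not classify holomorphic congruences. On a progression where $F^\flat$ vanishes modulo $\ell^k$, Theorem \ref{thm:exact} reduces the question of a congruence for $F$ to the same question for a weakly holomorphic modular form.

\begin{example}
Since $(1+q^n)^2\equiv(1-q^n)^2\pmod4$, we have
\[
f(q)\equiv\sum_{n\ge0}p(n)q^n\pmod 4 .
\]
Theorem \ref{thm:exact} shows that this is best possible. The series $q^{-1}f(q^{24})$ is not congruent to any weakly holomorphic form of half-integral weight modulo $8$, or modulo any odd prime.

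For an example in weight $\frac32$, let $24\delta_a\equiv1\pmod{5^a}$. Garvan \cite{Ga} proved that
\[
\spt(5^an+\delta_a)\equiv0\pmod{5^{\lfloor(a+1)/2\rfloor}} .
\]
Corollary \ref{cor:spt}, with $y=5^{\lfloor(a+1)/2\rfloor}$, gives exactly this exponent as an upper bound.
\end{example}

Our starting point is the proof of the umbral moonshine conjecture by Duncan, Griffin and Ono \cite{DGO}. They multiply a mock theta function by a unary theta series and apply the holomorphic projection formulas of \cite{IRR,Me}. The result is a quasimodular form up to an explicit correction term, so integrality can be tested with Sturm's bound. In their setting the shadow is known to be integral, which makes the correction term harmless.

We use the correction term to detect the shadow. If $F$ vanishes modulo $\ell$ and $F^\flat$ does not, then the correction term is itself congruent to a modular form. A difference of two Hecke operators turns it into a series which is nonzero modulo $\ell$ but vanishes far beyond the Sturm bound.

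Holomorphic projection was first applied to non-holomorphic congruences in \cite{BRR1}. The generating function there has no poles, and the contradiction comes from Galois representations. Here no Galois representations are needed, but we must control poles at every cusp. For this we use the Deligne--Rapoport $q$-expansion principle, following Radu \cite{Ra2} and \cite{AK,An}, together with eta quotients congruent to $1$, as in the work of Treneer \cite{Tr}.

In \S\ref{sec:prelim} we prove the required facts about cusps and holomorphic projection. Theorem \ref{thm:main} is proved in \S\ref{sec:main}. Theorem \ref{thm:exact} and the corollaries are proved in \S\ref{sec:exact}. The appendix lists the shadows of our examples.

\section{Harmonic Maass forms and modular forms modulo $\ell$}\label{sec:prelim}

We refer to \cite{BF} for the theory of harmonic Maass forms. A form of {\it level} $N$ is a form on $\Gamma_1(N)$, with the theta multiplier if the weight is half-integral. We write $M_k^!(N)$ for the space of weakly holomorphic forms of weight $k$ and level $N$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ we put $G|\gamma:=(c\tau+d)^{-k}G(\gamma\tau)$, using the principal branch.

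We are free to replace a level by a multiple. So we assume that every level is divisible by $24\ell$, and that $\eta(\tau)\sum_{x\in\Z}q^{x^2}$ is modular of weight one on $\Gamma(N)$.

\subsection{Basic properties}\label{sec:basic}

Put $\nu:=\kappa-\frac12\in\{0,1\}$. The shadow of \eqref{eq:exp} is a constant multiple of $\sum m^{1-\kappa}\overline{b_F(m)}q^m$, plus a constant term. The condition on the shadow therefore means that $b_F$ is supported on finitely many classes $\{\delta y^2\}$, with $\delta$ squarefree, and that
\begin{equation}\label{eq:psi}
b_F(\delta y^2)=y^\nu\psi_\delta(y)\qquad(y>0).
\end{equation}
Here $\psi_\delta$ is a periodic function on $\Z$, which is odd if $\kappa=\frac12$ and even if $\kappa=\frac32$. We have $b_0=0$ if $\kappa=\frac12$. If $\kappa=\frac32$ and only $\delta=1$ occurs, then $b_0=-\psi_1(0)/8\pi$.

We use the following standard facts.
\begin{enumerate}
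\item[(a)] If $\widehat F$ has level $N$, then its restriction to the exponents $n\equiv B\pmod A$ is a harmonic Maass form of level $NA^2$. This restriction keeps the $b_F(m)$ with $m\equiv-B\pmod A$. Replacing $\tau$ by $\delta\tau$, or by $\tau/\delta$ when $\delta$ divides all exponents, also preserves the class of mock theta functions.
\item[(b)] For $\gamma\in\SL_2(\Z)$ we have $\widehat F|\gamma=F_\gamma+F_\gamma^-$, where $F_\gamma$ is a Laurent series in a fractional power of $q$. If $\kappa=\frac32$, then $F_\gamma^-=O(t^{-1/2})$ as $t\to\infty$. If $\kappa=\frac12$, then the shadow is cuspidal, so $F_\gamma^-$ and its derivatives decay exponentially.
\item[(c)] Every unary theta series of weight $2-\kappa$ is the shadow of a mock theta function \cite[Theorem 3.7]{BF}.
\item[(d)] If $\varphi$ is periodic on $\Z^2$ and $\varphi(-d,-e)=-\varphi(d,e)$, then $\sum_{d,e>0}\varphi(d,e)d^2q^{de}$ differs by a constant from a holomorphic Eisenstein series of weight $3$.
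\end{enumerate}

\subsection{Valuations at the cusps}

Let $\ell^j$ be the exact power of $\ell$ dividing $N$. Call $\gamma\in\SL_2(\Z)$ {\it good} (for the level $N$) if $\ell^j$ divides its lower left entry, and {\it bad} otherwise. This depends only on the coset $\Gamma_1(N)\gamma$. A {\it polar term} of a $q$-series is a term with negative exponent.

\begin{lemma}\label{lem:DR}
Let $G\in M_k^!(N)$ be nonzero, where $k\in\frac12\Z$. For every $\gamma$, the infimum $v(G|\gamma)$ is finite and attained. If $\gamma$ is good, then $v(G|\gamma)=v(G)$.
\end{lemma}

\begin{proof}
Multiplication by a power of $\eta$ changes neither $v(G)$ nor $v(G|\gamma)$. So we may instead take $G$ to be a cusp form of integral weight $k\ge2$ on $\Gamma(N)$.

Let $\pi$ be the prime of $\Z[e^{2\pi i/N}]$ determined by $v$. The space of such forms has a basis with coefficients in this ring \cite[Theorem 3.52]{Sh}. After saturating, we obtain a $\pi$-integral basis $G_1,\dots,G_r$ whose reductions are linearly independent. Then $v(\sum c_iG_i)=\min v(c_i)$, which gives the first claim.

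The theorem of Deligne and Rapoport \cite[VII, Corollaire 3.12]{DR} states that for a form on $\Gamma(N)$ with coefficients in $\Z[e^{2\pi i/N}]$, the $\pi$-adic valuation of the $q$-expansion is unchanged by a good $\gamma$. Hence $v(G_i|\gamma)=0$, and so $v(G|\gamma)\ge v(G)$. Applying this to $G|\gamma$ and $\gamma^{-1}$ gives equality.
\end{proof}

The next lemma is Sturm's theorem \cite{St2}, adapted to poles which vanish modulo the maximal ideal of $v$. The proof is Sturm's norm argument.

\begin{lemma}\label{lem:sturm}
Let $k$ be an integer, put $\mu:=[\SL_2(\Z):\Gamma_1(N)]$, and let $Y\in M_k^!(N)$ satisfy $v(Y)=0$. Suppose that $Y|\gamma$ has no polar terms for bad $\gamma$, and that its polar terms have positive valuation for good $\gamma$. Then the coefficient of $q^n$ in $Y$ has valuation $0$ for some $n\le k\mu/12$.
\end{lemma}

\begin{proof}
For each coset $\Gamma_1(N)\gamma$ choose a constant $c_\gamma$ with $v(c_\gamma Y|\gamma)=0$. By Lemma \ref{lem:DR} we may take $c_\gamma=1$ for good $\gamma$. The reduction of each $c_\gamma Y|\gamma$ is then a nonzero series without polar terms.

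The product $Z:=\prod_\gamma c_\gamma Y|\gamma$ is a weakly holomorphic form of weight $k\mu$ on $\SL_2(\Z)$. Its reduction is nonzero, and vanishes to at least the order of the reduction of $Y$. Now $Z^{12}/\Delta^{k\mu}$ is a polynomial in the modular $j$-function. Its coefficients are $v$-integral and do not all reduce to zero, so its reduction has order at most $0$ in $q$. Hence the reduction of $Z$ has order at most $k\mu/12$.
\end{proof}

Lemma \ref{lem:DR} does not apply to $\widehat F$. Nevertheless, its conclusion holds for the polar terms.

\begin{lemma}\label{lem:poles}
Let $F$ be a mock theta function of level $N$, and let $\gamma$ be good. Then every polar term of $F_\gamma$ has valuation at least $v(F)$.
\end{lemma}

\begin{proof}
Write $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. We may assume that $c\ne0$. Let $Q\nmid Nc$ be a large prime with $Q\equiv1\pmod{8\delta}$ for every $\delta$ in \eqref{eq:psi}, and let $r$ be a quadratic non-residue modulo $Q$. No exponent of the non-holomorphic part of $\widehat F$ is congruent to $r$. Therefore
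\[
G:=\sum_{n\equiv r\ (\mathrm{mod}\ Q)}c_F(n)q^n=\frac1Q\sum_{u=0}^{Q-1}e^{-2\pi iur/Q}\,\widehat F\Big(\tau+\frac uQ\Big)
\]
belongs to $M_\kappa^!(NQ^2)$. The matrix $\gamma$ is still good for this level. Hence $v(G|\gamma)=v(G)\ge v(F)$ by Lemma \ref{lem:DR}.

Choose $C$ such that $\widehat F|\gamma'=O(e^{Ct})$ as $t\to\infty$ for all $\gamma'\in\SL_2(\Z)$. If $0<u<Q$, then $Qa+uc$ and $Qc$ are coprime, and so
\[
\begin{pmatrix}Q&u\\0&Q\end{pmatrix}\gamma=\gamma_u\begin{pmatrix}1&*\\0&Q^2\end{pmatrix}\qquad\text{with }\gamma_u\in\SL_2(\Z).
\]
The contribution of $u$ to $G|\gamma$ is thus a constant multiple of $(\widehat F|\gamma_u)((\tau+*)/Q^2)$. Together with \S\ref{sec:basic}(b), this gives
\[
Q\cdot G|\gamma-F_\gamma=O(e^{Ct/Q^2}).
\]
So these two $q$-series agree at all exponents less than $-C/(2\pi Q^2)$. For large $Q$ this range contains the finitely many polar terms of $F_\gamma$. Since $v(Q)=0$, the lemma follows.
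\end{proof}

We also need two families of modular forms which are congruent to $1$. The form
\begin{equation}\label{eq:R}
R:=\frac{\Delta(\tau)^{\ell^j}}{\Delta(\ell^j\tau)}
\end{equation}
is holomorphic of weight $12(\ell^j-1)$ on $\Gamma_0(\ell^j)$, and has no zeros in the upper half plane. The series $R|\gamma$ vanishes at infinity for every bad $\gamma$. We have $R\equiv1\pmod\ell$, and therefore $R^{\ell^i}\equiv1\pmod{\ell^i}$.

For $L=\ell^i$ with $i\ge2$, the series
\[
\frac12-\frac1L+\sum_{\substack{d,e>0\\ d\equiv1\ (\mathrm{mod}\ L)}}q^{de}-\sum_{\substack{d,e>0\\ d\equiv-1\ (\mathrm{mod}\ L)}}q^{de}
\]
is an Eisenstein series of weight one on $\Gamma_1(L)$, and its constant term has valuation $-i$. Dividing by this term, we obtain a form $\mathcal E_i$ of weight one with
\begin{equation}\label{eq:E}
v(\mathcal E_i-1)\ge i .
\end{equation}

\subsection{Holomorphic projection}

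Suppose now that $F^\flat$ is supported on squares, and write $b_F(y^2)=y^\nu\psi(y)$. Let $\chi$ be a periodic function on $\Z$ with $\chi(-x)=(-1)^\nu\chi(x)$. Then
\[
\theta:=\frac12\sum_{x\in\Z}x^\nu\chi(x)q^{x^2}
\]
is a holomorphic modular form of weight $\kappa$, which is cuspidal if $\kappa=\frac32$. With $D:=\frac1{2\pi i}\frac\partial{\partial\tau}$, define
\[
\{F,\theta\}:=\begin{cases}F\,D\theta-\theta\,DF&\text{if }\kappa=\frac12,\\ F\theta&\text{if }\kappa=\frac32,\end{cases}
\qquad\quad
P(x,y):=\begin{cases}x^2+y^2&\text{if }\kappa=\frac12,\\ xy&\text{if }\kappa=\frac32.\end{cases}
\]
In both cases $\{\widehat F,\theta\}$ transforms with weight $3$, and $\{\widehat F,\theta\}|\gamma=\{\widehat F|\gamma,\theta|\gamma\}$. We work in weight $3$, rather than in weight $2$ as in \cite{DGO}, so that the relevant Poincar\'e series converge absolutely. The correction term is
\begin{equation}\label{eq:M}
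M:=\frac12\sum_{x>y>0}\chi(x)\psi(y)P(x,y)\,q^{x^2-y^2}.
\end{equation}
The following is a version, allowing poles, of formulas of Mertens \cite{Me}.

\begin{proposition}\label{prop:proj}
There are a constant $c$ and a level $N$ such that
\[
W:=\{F,\theta\}+M+c\ \in\ M_3^!(N).
\]
For every $\gamma\in\SL_2(\Z)$, the polar terms of $W|\gamma$ are those of $\{F_\gamma,\theta|\gamma\}$.
\end{proposition}

\begin{proof}
Let $N$ be a common level for $F$ and $\theta$. There are no nonzero holomorphic forms of weight $-1$. By Serre duality, there is therefore a $G\in M_3^!(N)$ such that $G|\gamma$ and $\{F_\gamma,\theta|\gamma\}$ have the same terms of exponent $\le0$ for every $\gamma$. By \S\ref{sec:basic}(b), the function $\Phi:=\{\widehat F,\theta\}-G$ decays exponentially at every cusp.

Write $\Phi=\sum_r\Phi_r(t)q^r$. Pairing with the Poincar\'e series of weight $3$ shows that
\begin{equation}\label{eq:hol}
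\sum_{r>0}\Big((4\pi r)^2\int_0^\infty\Phi_r(t)e^{-4\pi rt}\,t\,dt\Big)q^r
\end{equation}
is a cusp form of weight $3$ and level $N$ (see \cite{St1}). The holomorphic part $\{F,\theta\}-G$ of $\Phi$ contributes itself to \eqref{eq:hol}.

Each $r>0$ has finitely many representations $r=x^2-y^2$. For $x>y>0$, a term $g(4\pi y^2t)q^r$ of $\Phi$ contributes $\Pi[g]q^r$, where
\[
\Pi[g]:=r^2\int_0^\infty g(y^2u)e^{-ru}\,u\,du .
\]
Differentiating the formula
\[
\int_0^\infty\beta_\kappa(mu)e^{-ru}\,du=\frac1{2r}\left(1-\Big(\frac m{m+r}\Big)^{1-\kappa}\right)
\]
with respect to $r$, and putting $m=y^2$, we find that
\[
\Pi[\beta_{1/2}]=\frac{(x-y)^2(2x+y)}{4x^3},\qquad \Pi[\beta_{3/2}]=-\frac{(x-y)^2}{4xy}.
\]
Since $\beta_{1/2}'(u)=-e^{-u}/(2\sqrt{\pi u})$, we also have $\Pi[\beta'_{1/2}]=-r^2/(4x^3y)$.

Suppose that $\kappa=\frac12$. The pair $(x,y)$ gives rise to the term
\[
\chi(x)\psi(y)\Big((x^2+y^2)\beta_{1/2}(4\pi y^2t)+y^2\beta_{1/2}'(4\pi y^2t)\Big)q^r
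\]
of $\Phi$. By the formulas above it contributes $\frac12\chi(x)\psi(y)(x-y)^2q^r$. As $\psi$ is odd, the total non-holomorphic contribution is
\begin{equation}\label{eq:corr1}
M-\frac12\sum_{x>|y|}\chi(x)\psi(y)\,xy\,q^{x^2-y^2}.
\end{equation}

Suppose that $\kappa=\frac32$. The pair $(x,y)$ contributes $-\frac14\chi(x)\psi(y)(x-y)^2q^r$. The term $b_0t^{-1/2}$ contributes $-\frac18\chi(x)\psi(0)x^2q^{x^2}$ for each $x>0$. As $\psi$ is even, the total is
\begin{equation}\label{eq:corr2}
M-\frac18\sum_{x>|y|}\chi(x)\psi(y)(x^2+y^2)\,q^{x^2-y^2}.
\end{equation}

Put $d=x-y$ and $e=x+y$. Both $xy$ and $x^2+y^2$ are linear combinations of $d^2$ and $e^2$, and $\chi(x)\psi(y)$ changes sign under $(x,y)\mapsto(-x,-y)$. By \S\ref{sec:basic}(d), the sums in \eqref{eq:corr1} and \eqref{eq:corr2} are Eisenstein series up to additive constants. After enlarging $N$, we conclude that $\{F,\theta\}+M+c$ is the sum of $G$ and a holomorphic modular form, for a suitable $c$.
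\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Here is the plan. If the theorem fails, then Proposition \ref{prop:proj} gives a modular form congruent to $M+c$. Lemma \ref{lem:poles} shows that its poles are negligible at the good cusps, and a power of $R$ removes the other poles. We then apply $T_p-T_{p'}$ and contradict Lemma \ref{lem:sturm}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
{\it Step 1: Reduction to one square class.}
We may assume that $b_F(m)\ne0$, and write $m=\delta y^2$. Add to $y$ a large multiple of $A$ which is divisible by the period of $\psi_\delta$ and by a high power of $\ell$. This changes neither $m$ modulo $A$ nor $v(b_F(m))$. So we may assume that $c_F(n)=0$ for $n\le-m$.

For each $\delta'\ne\delta$ in \eqref{eq:psi}, choose an odd prime $Q\nmid m\delta'$ with $\leg{\delta\delta'}{Q}=-1$. Let $A'>m+n_1$ be divisible by $A$, by $\delta$ and by all these primes. Restrict $\widehat F$ to the exponents $n\equiv-m\pmod{A'}$, and replace $\tau$ by $\tau/\delta$. Each nonzero coefficient of the resulting mock theta function is a $c_F(n)$ with $n\equiv-m\pmod A$ and $n>n_1$. Its normalized shadow is supported on squares, and has $b_F(m)$ as a coefficient.

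It therefore suffices to prove that $v(F)\le v(F^\flat)$ when $b_F(y^2)=y^\nu\psi(y)$ and $F^\flat$ is nonzero and supported on squares. Suppose that this fails. Since $\psi$ is periodic, the infimum $v(F^\flat)$ is attained. After scaling, we have
\[
v(F^\flat)=0\qquad\text{and}\qquad v(F)>0 .
\]
In the rest of the proof, $\equiv$ without a modulus means that the difference has positive valuation, coefficient by coefficient.

\smallskip
{\it Step 2: The correction term.}
Let $\chi_-$ be the odd Dirichlet character modulo $3$ if $\ell\ne3$, and modulo $4$ if $\ell=3$. Take $\chi=\chi_-^2$ if $\kappa=\frac12$, and $\chi=\chi_-$ if $\kappa=\frac32$. Then $\theta$ has integer coefficients. For $d,e\in\Z$ define
\[
\lambda(d,e):=\chi(x)\psi(y)P(x,y),\qquad x=\tfrac{e+d}2,\quad y=\tfrac{e-d}2,
\]
if $d\equiv e\pmod2$, and put $\lambda(d,e):=0$ otherwise. Thus
\[
M=\frac12\sum_{0<d<e}\lambda(d,e)q^{de}.
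\]
The function $\lambda$ has the following properties.
\begin{enumerate}
\item[(i)] We have $\lambda(e,d)=-\lambda(d,e)$, since $\psi(y)P(x,y)$ is odd in $y$.
\item[(ii)] We have $v(\lambda(d,e))\ge0$ for all $d$ and $e$, with equality for some $0<d<e$.
\item[(iii)] There is an integer $K\ge1$ such that $v(\lambda(d,e)-\lambda(d',e'))\ge2$ whenever $(d,e)\equiv(d',e')\pmod K$.
\end{enumerate}
To obtain equality in (ii), choose $y>0$ with $v(y^\nu\psi(y))=0$, and then choose $x>y$ with $\chi(x)\ne0$ as follows. If $\kappa=\frac32$, take $\ell\nmid x$. If $\kappa=\frac12$, take $x$ so that exactly one of $x$ and $y$ is divisible by $\ell$. For (iii), let $K/2$ be divisible by the periods of $\chi$ and $\psi$ and by a high power of $\ell$.

\smallskip
{\it Step 3: A modular form with negligible poles.}
Let $W$ be as in Proposition \ref{prop:proj}, with $N$ a common level for $F$, $\theta$ and $W$. Since $v(F)>0$, we have $W\equiv M+c$.

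Let $\gamma$ be good. We claim that the polar terms of $W|\gamma$ have positive valuation. They are the polar terms of $\{F_\gamma,\theta|\gamma\}$. The series $\theta|\gamma$ has no polar terms and is $v$-integral by Lemma \ref{lem:DR}. The polar terms of $F_\gamma$ have positive valuation by Lemma \ref{lem:poles}. This proves the claim when $\kappa=\frac32$.

When $\kappa=\frac12$, each product of two terms is also multiplied by the difference of their exponents. The quotient $\widehat F/\theta$ is invariant under $\Gamma_1(N)$, so this difference lies in $\frac1h\Z$, where $h$ is the width of the cusp $\gamma\infty$. As $\gamma$ is good, $h$ is prime to $\ell$, and the claim follows.

Choose $i\ge\max(1,1-v(W))$ so large that
\[
U:=WR^{\ell^i}
\]
has no polar terms at any bad $\gamma$. Let $k$ be the weight of $U$, so that $U\in M_k^!(N)$. Then $U\equiv M+c$. For good $\gamma$ the polar terms of $U|\gamma$ have positive valuation, because $R|\gamma=R$ has integer coefficients and no polar terms.

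\smallskip
{\it Step 4: Hecke operators.}
Let $p<p'$ be primes congruent to $1$ modulo $NK\ell^i$, with $p>k\mu/12$, where $\mu$ is as in Lemma \ref{lem:sturm}. Put
\[
Y:=U|T_p-U|T_{p'}\ \in\ M_k^!(N).
\]
Up to powers of $p$, the form $U|T_p$ is the sum of the translates of $U$ by the upper triangular matrices $\alpha=\left(\begin{smallmatrix}1&u\\0&p\end{smallmatrix}\right)$, for $0\le u<p$, and $\alpha=\left(\begin{smallmatrix}p&0\\0&1\end{smallmatrix}\right)$. Given $\gamma$, write $\alpha\gamma=\gamma'\alpha'$, with $\gamma'\in\SL_2(\Z)$ and $\alpha'$ upper triangular of determinant $p$. Reducing modulo $\ell^j$ shows that $\gamma'$ is good if and only if $\gamma$ is. The matrix $\alpha'$ preserves the signs of exponents, and multiplies coefficients by numbers of valuation $0$. The same holds for $p'$. Hence $Y$ satisfies the hypotheses of Lemma \ref{lem:sturm} on polar terms.

We now compute the reduction of $Y$. Use subscripts for coefficients, so that $(U|T_p)_n=U_{pn}+p^{k-1}U_{n/p}$. By the choice of $i$ we may replace $p^{k-1}$ by $1$ in this formula, and likewise for $p'$. It follows that $Y_n\equiv0$ for $n\le0$, and that
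\[
(U|T_p)_n\equiv M_{pn}+M_{n/p}\qquad(n\ge1).
\]

Every factorization of $pn$ has the form $d\cdot pe$ or $pd\cdot e$ with $de=n$. Those which have both forms are the $pd\cdot pe$ with $de=n/p$. Since $p\equiv1\pmod K$, property (iii) gives
\[
M_{pn}+M_{n/p}\equiv\frac12\sum_{\substack{de=n\\ d<pe}}\lambda(d,e)+\frac12\sum_{\substack{de=n\\ e>pd}}\lambda(d,e).
\]
Here the factor $\frac12$ is harmless even for $\ell=2$, because the errors in (iii) have valuation at least $2$.

By (i), the sum of $\lambda(d,e)$ over all factorizations of $n$ is zero. So the first sum equals minus the sum over $d\ge pe$. By (i) again, this is the sum over $e\ge pd$. The terms with $e=pd$ can be dropped, by (iii) and $\lambda(d,d)=0$. Therefore
\[
(U|T_p)_n\equiv\sum_{\substack{de=n\\ e>pd}}\lambda(d,e).
\]
Subtracting the same formula for $p'$, we obtain
\begin{equation}\label{eq:Y}
Y\equiv\sum_{d\ge1}\ \sum_{pd<e\le p'd}\lambda(d,e)\,q^{de}.
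\end{equation}

\smallskip
{\it Step 5: The contradiction.}
The right side of \eqref{eq:Y} is $v$-integral, and all of its exponents exceed $p$. We show that its reduction is nonzero.

By (ii), there is a least $d_0\ge1$ such that $v(\lambda(d_0,e))=0$ for some $e$. Let $e_0$ be the least such $e$ with $e>pd_0$. By (iii) we have $e_0\le pd_0+K\le p'd_0$. The terms of \eqref{eq:Y} with $d<d_0$ reduce to zero. Since $p>K$, the terms with $d>d_0$ have exponent
\[
de>p(d_0+1)^2>d_0(pd_0+K)\ge d_0e_0 .
\]
So the coefficient of $q^{d_0e_0}$ reduces to that of $\lambda(d_0,e_0)$, which is nonzero.

Thus $v(Y)=0$, while $Y_n\equiv0$ for all $n\le p$. As $p>k\mu/12$, this contradicts Lemma \ref{lem:sturm}.
\end{proof}

\section{Proofs of Theorem \ref{thm:exact} and the corollaries}\label{sec:exact}

For the existence half of Theorem \ref{thm:exact} we solve the identity of Proposition \ref{prop:proj} for $F$. In weight $\frac12$ we use
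\[
\theta_0:=\sum_{x\in2\Z}q^{x^2},\qquad \theta_1:=\sum_{\substack{x>0\\ x\text{ odd}}}q^{x^2},
\]
whose Wronskian is given by the classical identity $\theta_0D\theta_1-\theta_1D\theta_0=\eta(4\tau)^6$. In weight $\frac32$ we use
\[
\theta_2:=\sum_{x>0}\leg{-4}{x}x\,q^{x^2}=\eta(8\tau)^3 .
\]

\begin{lemma}\label{lem:approx}
Suppose that $F^\flat$ is supported on squares and $v(F^\flat)\ge0$. If $\theta$ is one of $\theta_0,\theta_1,\theta_2$ and has the same weight as $F$, then there is a weakly holomorphic form $V$ of weight $3$ with $v(\{F,\theta\}-V)\ge0$.
\end{lemma}

\begin{proof}
By \eqref{eq:E}, any constant $c$ satisfies $v(c-c\,\mathcal E_i^3)\ge0$ for large $i$. In view of Proposition \ref{prop:proj}, it suffices to show that $M$ is $v$-integral up to an Eisenstein series of weight $3$ and a constant. If $\ell$ is odd, then $M$ itself is $v$-integral. The same is true if $\theta=\theta_0$, for then $\chi$ takes the values $0$ and $2$.

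Suppose that $\ell=2$ and $\theta\ne\theta_0$, so that $\chi$ is supported on odd integers. Let $K$ be divisible by the period of $\psi$ and by a high power of $2$. Choose an odd function $\sigma:\Z\to\{0,\pm1\}$ of period $2K$ which vanishes exactly at the multiples of $K$, and put
\[
M':=\frac12\sum_{x>y>0}\leg{-4}{x}\sigma(y)\chi(x)\psi(y)P(x,y)\,q^{x^2-y^2}.
\]
The summand is even in $y$ and vanishes at $y=0$, so the sum is half of the sum over $x>|y|$. The function $\leg{-4}{x}\sigma(y)\chi(x)\psi(y)$ changes sign under $(x,y)\mapsto(-x,-y)$. By \S\ref{sec:basic}(d), $M'$ is an Eisenstein series up to a constant.

In $M+M'$, the pair $(x,y)$ has coefficient
\[
\tfrac12\Big(1+\leg{-4}{x}\sigma(y)\Big)\chi(x)\psi(y)P(x,y).
\]
This is $v$-integral when $K\nmid y$. When $K\mid y$, we have $\psi(y)=0$ if $\kappa=\frac12$, and $v(y\psi(y))\ge1$ if $\kappa=\frac32$. Hence $v(M+M')\ge0$.
\end{proof}

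\begin{proof}[Proof of Theorem \ref{thm:exact}]
If $F^\flat=0$, then $F$ is itself weakly holomorphic. So we may scale $F$ to have $v(F^\flat)=0$.

If $G$ has weight $\kappa$, then $F-G$ is a mock theta function with normalized shadow $F^\flat$, and Theorem \ref{thm:main} gives $v(F-G)\le0$. If $G$ has any other weight in $\frac12+\Z$, then for large $i$ there is an $a\ge0$ such that $G\,\mathcal E_i^aR^{-\ell^i}$ has weight $\kappa$. This form differs from $G$ by a series of valuation at least $v(G)+i$. So the inequality $v(F-G)\le0$ holds for all $G$.

It remains to find $G$ of weight $\kappa$ with $v(F-G)\ge0$. By \S\ref{sec:basic}(c), $F$ is the sum of a weakly holomorphic form and finitely many functions $F_\delta(\delta\tau)$, where each $F_\delta^\flat$ is $v$-integral and supported on squares. We may therefore assume that $F^\flat$ is supported on squares.

Let $V_s$ be the form attached to $\theta_s$ by Lemma \ref{lem:approx}. If $\kappa=\frac32$, take $G:=V_2/\eta(8\tau)^3$. If $\kappa=\frac12$, then
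\[
\{F,\theta_1\}\theta_0-\{F,\theta_0\}\theta_1=F\cdot\eta(4\tau)^6,
\]
and we take $G:=(V_1\theta_0-V_0\theta_1)/\eta(4\tau)^6$. Both denominators have integer coefficients, leading coefficient $1$, and no zeros in the upper half plane. Hence $G$ is weakly holomorphic of weight $\kappa$, and $v(F-G)\ge0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ram}]
For (1), choose $y>0$ with $y^2\equiv1-24B\pmod{24A}$. Then $y$ is prime to $6$. The coefficients of $F=q^{-1}f(q^{24})$ at large exponents congruent to $-y^2$ modulo $24A$ are the $a_f(An+B)$, and $b_F(y^2)=\pm4$. Theorem \ref{thm:main} rules out every odd prime. For the prime $2$ we use $a_f(n)\equiv p(n)\pmod2$, together with Radu's theorem \cite{Ra1} that $p(n)$ is odd infinitely often in every arithmetic progression.

For (2), choose $y>0$ with $y^2\equiv-3B-2\pmod{3A}$. Then $3\nmid y$, and $F=q^2\omega(q^3)$ has $b_F(y^2)=\pm2$. Applying Theorem \ref{thm:main} at each prime shows that any common divisor of the $a_\omega(An+B)$, for large $n$, divides $2$.
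\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spt}]
Put $S:=\sum_{n\ge1}\spt(n)q^{24n-1}$, and let $E_2$ be the normalized quasimodular Eisenstein series of weight $2$. By Appendix \ref{app}, the series $S-E_2(24\tau)/(12\eta(24\tau))$ is a mock theta function with $b(y^2)=\pm y$ for $y$ prime to $6$. The series $E_2(\tau)-\ell^iE_2(\ell^i\tau)$ is modular. Hence
\[
F_i:=S-\frac{\ell^iE_2(24\ell^i\tau)}{12\,\eta(24\tau)}
\]
is a mock theta function with the same shadow, and $v(F_i-S)\ge i-2$. Taking $i$ large, Theorem \ref{thm:main} gives $\ell^k\mid y$.

In case (1) we can choose $y$ prime to $\ell$, and so $k=0$. In case (2) we have $\ord_\ell(24B-1)=2\ord_\ell(y)$, which gives the upper bound for $k$. Moreover, every number $24(An+B)-1$ has the form $\ell^{2\ord_\ell(y)}n'$ with $\leg{-n'}{\ell}=1$. The lower bound is then \eqref{eq:ABL}.
\end{proof}

\begin{remark}
The results also constrain moonshine. Suppose that mock theta functions $F_g$ of the same weight are the graded traces of a finite group acting on a virtual module. Applying Theorem \ref{thm:main} to the multiplicity generating functions, we find that each class function $g\mapsto b_{F_g}(m)$ is a combination of irreducible characters with algebraic integer coefficients. In this sense, the integrality of shadows used in \cite{DGO} is a necessary condition for such a module to exist.
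\end{remark}

\appendix
\section{The Shadows of the Examples}\label{app}

The completions in the literature are usually written as period integrals. They are converted to the form \eqref{eq:exp} by
\begin{equation}\label{eq:period}
\int_{-\bar\tau}^{i\infty}\frac{e^{2\pi imz}\,dz}{(-i(z+\tau))^{\kappa}}=i(2\pi m)^{\kappa-1}\,\Gamma(1-\kappa,4\pi mt)\,q^{-m}.
\end{equation}
Signs play no role in our applications.

Zwegers \cite{Zw} completes $q^{-1/24}f(q)$ and $2q^{1/3}\omega(q^{1/2})$ by adding $\pm2i\sqrt3$ times the period integrals, with $\kappa=\frac12$, of
\[
\sum_{n\in\Z}\big(n+\tfrac16\big)e^{3\pi i(n+1/6)^2z}\qquad\text{and}\qquad\sum_{n\in\Z}(-1)^n\big(n+\tfrac13\big)e^{3\pi i(n+1/3)^2z},
\]
respectively. Bringmann \cite{Br} (see also \cite{On}) completes
\[
\sum_{n\ge1}\spt(n)q^{24n-1}+\frac1{12}\sum_{n\ge0}(24n-1)p(n)q^{24n-1}=S-\frac{E_2(24\tau)}{12\,\eta(24\tau)}
\]
by adding $\pm i/(4\pi\sqrt2)$ times the period integral, with $\kappa=\frac32$, of $\eta(24z)$. Zagier \cite{Za} completes $\sum_{n\ge0}H(n)q^n$ by adding
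\[
\frac1{8\pi\sqrt t}+\frac1{4\sqrt\pi}\sum_{y>0}y\,\Gamma\big(-\tfrac12,4\pi y^2t\big)q^{-y^2}.
\]
Using \eqref{eq:period} we obtain the following table. In each case $b_F(m)=0$ for all $m$ not listed.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lccl}
\hline
$F$&$\kappa$&$b_F(y^2)$&range of $y>0$\\
\hline
$q^{-1}f(q^{24})$&$1/2$&$\pm4$&$\gcd(y,6)=1$\\
$q^2\omega(q^3)$&$1/2$&$\pm2$&$3\nmid y$\\
$S-E_2(24\tau)/(12\eta(24\tau))$&$3/2$&$\pm y$&$\gcd(y,6)=1$\\
$\sum H(n)q^n$&$3/2$&$-y$&all $y$\\
\hline
\end{tabular}
\end{center}

\end{document}
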